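\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\urem}{u_{\mathrm{rem}}}
\newcommand{\uwl}{u_{\mathrm{wl}}}
\newcommand{\Vext}{V_{\mathrm{ext}}}
\newcommand{\Uext}{U_{\mathrm{ext}}}
\newcommand{\aout}{a_{\mathrm{out}}}
\newcommand{\ain}{a_{\mathrm{in}}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator*{\slim}{s-lim}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Long-range scattering: the sharp spreading law for weakly bound states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

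\begin{abstract}
We consider the Schr\"odinger equation in any dimension, with a potential that decays like $|x|^{-\mu}$ and depends arbitrarily on time. For $0<\mu<2$, every $L^2$ solution is asymptotically the sum of a modified free wave and a part confined to the ball $|x|\le Kt^{2/(2+\mu)}$, whose boundary follows the classical orbit of zero energy. No energy bound is assumed. The radius can be reduced by any multiple of $\sqrt t$, and in general by no more. In particular, we prove the spreading rate conjectured by Soffer, Stewart and Wu, with the sharp constant.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the behavior as $t\to\infty$ of solutions to
\begin{equation}\label{eq:main}
 i\partial_tu=(-\Delta+V(x,t))u,\qquad u(0)=u_0\in L^2(\R^d),\qquad d\ge1.
\end{equation}
We assume that $V=V_L+V_S$, where both terms are real and measurable, $V_L$ is $C^2$ in $x$, and
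\begin{equation}\label{eq:V}
 |\partial_x^kV_L(x,t)|\lesssim\jb{x}^{-\mu-|k|}\quad(|k|\le2),\qquad |V_S(x,t)|\lesssim\jb{x}^{-\nu}
\end{equation}
uniformly in $t\ge0$, for some $\mu>0$ and $\nu>1+\mu/2$. We also fix $A>0$ and $R_*\ge1$ such that
\begin{equation}\label{eq:A}
 \hat x\cdot\nabla V_L(x,t)\le\mu A|x|^{-1-\mu}\qquad\text{for }|x|\ge R_*,\ t\ge0,
\end{equation}
where $\hat x=x/|x|$. Such constants always exist, by \eqref{eq:V}. The inequality says that far from the origin $V_L$ is no more attractive than $-A|x|^{-\mu}$. Set
\[
 \alpha=\frac2{2+\mu},\qquad K=\big((2+\mu)\sqrt A\big)^\alpha,\qquad
 r_R(t)=\big(R^{1/\alpha}+K^{1/\alpha}t\big)^\alpha .
\]
Then $r_R$ is the outgoing radial orbit of energy zero for $|\xi|^2-A|x|^{-\mu}$ that starts at distance $R$. In particular $\ddot r_R=-2\mu Ar_R^{-1-\mu}$ and $r_0(t)=Kt^\alpha$.

A solution of \eqref{eq:main} consists of radiation and a part that does not scatter. If $V$ does not depend on time, the second part is a sum of eigenfunctions. In general it may move off to infinity, and our aim is to determine exactly how fast it can do so.

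\subsection{Background and prior work}

For $\mu\le1$ the radiation must be compared with a modified free flow $e^{-iS(t,p)}$, where $p=-i\nabla$. If $\mu>1/2$, the usual choice is the phase of Dollard \cite{Do},
\begin{equation}\label{eq:Dollard}
 S(t,\xi)=t|\xi|^2+\int_0^tV(2s\xi,s)\,ds .
\end{equation}
Kitada and Yajima \cite{KY} constructed modified wave operators for smooth time-dependent long-range potentials and characterized their ranges. A recent construction for $C^4$ potentials is due to Yoneyama \cite{Yo}. As in \cite{Ta,SSW}, a solution is called \emph{weakly bound} if $e^{iS(t,p)}u(t)\to0$ weakly in $L^2$.

The closest work to ours is that of Soffer, Stewart and Wu \cite{SSW}. They take $d=3$, $1/2<\mu\le1$ and $V_S=0$, and assume \eqref{eq:V} for eight derivatives. Their main theorem writes a solution as a Dollard wave plus a remainder. Under the hypothesis $\sup_t\|u(t)\|_{H^1}<\infty$, it shows that the mass of the remainder in $|x|\ge\epsilon t$ tends to zero for each $\epsilon>0$. For weakly bound states with a finite first moment, they bound this moment by $O(t^a)$ for all $a>3/(2+2\mu)$. In a remark they conjecture that the correct exponent is $2/(2+\mu)$.

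This exponent is familiar from the time-independent many-body problem. There it governs the size of clusters in the work of Enss \cite{En} and Derezi\'nski \cite{De}, and conservation of energy is available. The absence of an energy bound is a serious difficulty for time-dependent interactions; see \cite{Sk}. For interactions decaying faster than $|x|^{-2}$, Soffer and Wu \cite{SW} confine the non-scattering part to $|x|\le t^{1/2+\epsilon}$. Liu and Soffer \cite{LS} obtain the rate $\sqrt t$ for radial solutions with localized interactions.

\subsection{Main results}

We write $U(t,s)$ for the propagator of \eqref{eq:main}, and $\|f\|_{\ge R}$ for the norm of $f$ in $L^2(|x|\ge R)$. The hypotheses \eqref{eq:V} and \eqref{eq:A} are in force throughout.

\begin{theorem}\label{thm:main}
There is a real function $S(t,\xi)$, given by \eqref{eq:Dollard} if $\mu>1/2$, such that $\Omega=\slim_{t\to\infty}U(0,t)e^{-iS(t,p)}$ exists. For every $u_0\in L^2(\R^d)$,
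\[
 u(t)=e^{-iS(t,p)}u_++\urem(t),\qquad u_+=\Omega^*u_0,
\]
where $e^{iS(t,p)}\urem(t)\to0$ weakly. If $0<\mu<2$, then
\begin{equation}\label{eq:confine}
 \lim_{t\to\infty}\|\urem(t)\|_{\ge Kt^\alpha-\Gamma\sqrt t}=0\qquad\text{for every }\Gamma\ge0 .
\end{equation}
If $\mu\ge2$, then $\|\urem(t)\|_{\ge\epsilon\sqrt t}\to0$ for every $\epsilon>0$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{SSW}. Indeed, if $u\in L^\infty_tH^1_x$, then the weak convergence gives $u_+\in H^1$, and hence $\urem\in L_t^\infty H^1_x$. As an example, for $V=-Z(t)/\jb x$ with $0\le Z(t)\le A$ the confining radius is $(9At^2)^{1/3}$.
\end{remark}

The second result holds at all times and is uniform over weakly bound states. It says that their mass cannot overtake an orbit of zero energy.

\begin{theorem}\label{thm:cone}
There are $R_0,c>0$, depending only on $d$ and the constants in \eqref{eq:V} and \eqref{eq:A}, such that every weakly bound solution satisfies
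\begin{equation}\label{eq:cone}
 \|u(t)\|^2_{\ge r_R(t-s)+L}\le2\|u(s)\|^2_{\ge R}+2e^{-cL/\sqrt{t-s}}\|u_0\|^2
\end{equation}
for all $0\le s<t$, $R\ge R_0$ and $L\ge0$. Consequently, for every $k>0$,
\begin{equation}\label{eq:moments}
 \int(|x|-Kt^\alpha)_+^k|u(x,t)|^2dx\le2^{k+1}\int|x|^k|u_0|^2dx+C_k\jb t^{k/2}\|u_0\|^2 .
\end{equation}
\end{theorem}

Taking $k=1$, we see that a weakly bound solution with $|x|^{1/2}u_0\in L^2$ obeys
\[
 \big\||x|^{1/2}u(t)\big\|^2\le Kt^{2/(2+\mu)}\|u_0\|^2+O(\sqrt t)\qquad(t\to\infty).
\]
This proves the conjecture of \cite{SSW}, including the endpoint exponent. Our last result shows that these bounds are optimal.

\begin{theorem}\label{thm:sharp}
Let $d\ge1$, $0<\mu<2$ and $A>0$. In each of the following cases there are a potential $V=V_L$ satisfying \eqref{eq:V} and \eqref{eq:A}, and a weakly bound solution of norm one, with the stated properties.
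\begin{enumerate}
\item Given $0<K'<K$: the bound \eqref{eq:V} holds for derivatives of every order, $u_0$ is a Schwartz function, and
\[
 |u(x,t)|-(4\pi t)^{-d/4}e^{-|x-K't^\alpha e_1|^2/(8t)}\longrightarrow0\quad\text{in }L^2 .
\]
\item Given a function $\Gamma(t)$ with $\limsup_{t\to\infty}\Gamma(t)=\infty$:
\[
 \limsup_{t\to\infty}\|u(t)\|_{\ge Kt^\alpha-\Gamma(t)\sqrt t}=1 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Thus, for $0<\mu<2$, the balls $|x|\le\varrho(t)$ asymptotically contain all weakly bound states of all potentials in our class \emph{if and only if} $\varrho(t)\ge Kt^\alpha-O(\sqrt t)$. By (1), the exponent and the constant are already optimal in the class of \cite{SSW}. For $\mu\ge2$ we make no claim of optimality.
\end{remark}

\subsection{Sketch of the proof}

\subsubsection{Step 1. Split the exterior region into two monotone parts}
Along a classical trajectory, $|x(t)|-r_R(t)$ is convex wherever it is positive. So a particle ahead of $r_R$ either escapes with positive speed or has been ahead from the start. In Section~\ref{sec:WO} we express this by writing a spatial cutoff as the sum of two bounded symbols, one increasing and one decreasing along the flow. We integrate them against the Husimi density of the solution. Since the symbols are bounded, no control of the energy is needed. The use of wave packets for positivity and classical propagation is standard \cite{CF,GP}; see \cite{YK,Yo} for scattering applications.

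\subsubsection{Step 2. Iterate}
For a weakly bound state the increasing part tends to zero, and the decreasing part is controlled by the data. The error is a small multiple of the mass in a slightly larger region. Iterating this in Section~\ref{sec:cone} gives Theorem~\ref{thm:cone}.

\subsubsection{Step 3. Remove the mass near the front}
Theorem~\ref{thm:cone} leaves a layer of width $\sqrt t$ around $|x|=Kt^\alpha$, where classical mechanics is no longer accurate. In Section~\ref{sec:front} we empty this layer by a Morawetz estimate with a Carleman-type weight and a truncated momentum. This step is inspired by the unique continuation arguments of \cite{KPV,EKPV}.

The examples of Theorem~\ref{thm:sharp} are built in Section~\ref{sec:sharp}.

\section{Notation and preliminary results}

\subsection{Notation}
A norm without a subscript is the $L^2$ norm or the operator norm on $L^2$. Dots denote derivatives in $t$. Unless stated otherwise, constants depend only on $d$ and the constants in \eqref{eq:V} and \eqref{eq:A}. We put
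\[
 \lambda(\tau)=\tau^{1/4}+\tau,\qquad\tau>0 .
\]
This function is concave, and $\lambda(\tau)/\sqrt\tau$ grows like a power both as $\tau\to0$ and as $\tau\to\infty$.

Fix $\beta\in(\alpha,1)$. Then $\beta(2+\mu)>2$ and $\beta(1+\mu)>1$. If $\mu>1/2$, we also require $\beta(1+\mu)>3/2$. Let $\Vext$ be $V_L$ multiplied by a smooth function of $x/\jb t^\beta$ which vanishes near $0$ and equals $1$ outside the unit ball. Then
\begin{equation}\label{eq:Vext}
 \|\partial_x^k\Vext(t)\|_\infty\lesssim\jb t^{-\beta(\mu+|k|)},\qquad|k|\le2 .
\end{equation}
The propagator of $-\Delta+\Vext$ is denoted by $\Uext(t,s)$.

\subsection{Preliminary results}

This subsection contains only known material. We quote one result, which is needed only for $\mu\le1/2$.

\begin{theorem}[{\cite[Theorem 3.4.1]{DG}}]\label{thm:DG}
Let $W(x,t)$ be a bounded real potential with
\[
 \int_0^\infty\jb t^{|k|-1}\|\partial_x^kW(t)\|_\infty\,dt<\infty,\qquad|k|=1,2,
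\]
and let $U_W$ be the propagator of $-\Delta+W$. Then there is a real function $S(t,\xi)$ such that $e^{iS(t,p)}U_W(t,0)$ converges strongly to a unitary operator as $t\to\infty$.
\end{theorem}

\begin{lemma}\label{lem:ext}
There is a real function $S$, given by \eqref{eq:Dollard} if $\mu>1/2$, such that $e^{iS(t,p)}\Uext(t,0)$ converges strongly to a unitary operator. Moreover, for all $f\in L^2$,
\begin{equation}\label{eq:minvel}
 \lim_{\epsilon\to0}\limsup_{t\to\infty}\|\one_{|x|\le\epsilon t}\Uext(t,0)f\|=0 .
\end{equation}
\end{lemma}

\begin{proof}
The components of $Y_s=sx+2(1-s)tp$ commute, and
\[
 \partial_s\varphi(Y_s)=\nabla\varphi(Y_s)\cdot(x-2tp)+it\Delta\varphi(Y_s),
\]
as one checks on exponentials. Integrate over $0\le s\le1$ and approximate. For $\varphi\in C_b^2$ and $f,xf,pf\in L^2$ we obtain
\begin{equation}\label{eq:xp}
 \|(\varphi(x)-\varphi(2tp))f\|\lesssim\|\nabla\varphi\|_\infty\|(x-2tp)f\|+t\|\Delta\varphi\|_\infty\|f\| .
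\end{equation}
Let $S_1$ be the phase \eqref{eq:Dollard} with $\Vext$ in place of $V$. Let $f$ be a Schwartz function, and let $f(t)$ be either $\Uext(t,0)f$ or $e^{-iS_1(t,p)}f$. Commuting $x-2tp$ with the equation gives
\begin{equation}\label{eq:drift}
 \|(x-2tp)f(t)\|\lesssim_f1+\int_0^ts\jb s^{-\beta(1+\mu)}ds=o(t).
\end{equation}

For $\mu\le1/2$, the first assertion follows from Theorem~\ref{thm:DG} and \eqref{eq:Vext}. For $\mu>1/2$, the integral in \eqref{eq:drift} is $O(\jb t^{1/2})$. Hence $\|(\Vext(x,t)-\Vext(2tp,t))f(t)\|$ is integrable for both choices of $f(t)$, by \eqref{eq:Vext} and \eqref{eq:xp}. By Cook's method, $e^{iS_1(t,p)}\Uext(t,0)$ and its adjoint converge strongly. Since $S-S_1$ converges for every $\xi\ne0$, we may replace $S_1$ by $S$.

Finally, let $f_+=\lim e^{iS(t,p)}\Uext(t,0)f$ and $\varphi\in C_c^\infty$. By \eqref{eq:xp}, \eqref{eq:drift} and density, $\|\varphi(x/2t)\Uext(t,0)f\|\to\|\varphi(p)f_+\|$. Shrinking the support of $\varphi$ to the origin gives \eqref{eq:minvel}.
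\end{proof}

From now on, $S$ is the function in Lemma~\ref{lem:ext}.

\section{Existence of the modified wave operator}\label{sec:WO}

The goal of this section is the following statement.

\begin{proposition}\label{prop:WO}
The wave operator $\Omega$ exists. A solution $u$ is weakly bound if and only if
\begin{equation}\label{eq:zerovel}
 \lim_{t\to\infty}\|u(t)\|_{\ge\epsilon t}=0\qquad\text{for all }\epsilon>0 .
\end{equation}
\end{proposition}

We derive it from a monotonicity estimate, which will be used again in Section~\ref{sec:cone}.

\subsection{Outgoing and incoming observables}

Fix $R\ge R_*$, $T>0$, $\Lambda\ge8$ and an integer $n\ge0$. For $t>0$ put
\[
 \delta=\Lambda\sqrt T\,\lambda(t/T),\qquad\ell=r_R+n\delta,\qquad\eta=(\sqrt t/\delta)^{1/3},\qquad\sigma=\eta\sqrt t .
\]
Then $\ddot\delta\le0$ and $\eta\le1/2$, and
\begin{equation}\label{eq:scales}
 \frac\delta4\le t\dot\delta\le\delta,\qquad\sigma=\eta^4\delta\le\frac\delta2,\qquad0<\dot\sigma\le\frac\sigma t\le\frac1\sigma,\qquad\int_0^\infty\eta^2\,\frac{dt}t\le9\Lambda^{-2/3}.
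\end{equation}
Since $\ell\ge r_R\ge Kt^\alpha$ and $\ddot\ell\le\ddot r_R$, our hypotheses give
\begin{equation}\label{eq:barrier}
 2\hat x\cdot\nabla V_L\le-\ddot\ell,\qquad|\nabla^2V_L|\lesssim t^{-2}\qquad\text{for }|x|\ge\ell(t).
\end{equation}

For $w\in L^2$ and a real, possibly vector-valued, $\gamma\in C_c^\infty(|y|<1)$, let
\[
 w_\gamma(x,\xi)=(2\pi\sigma)^{-d/2}\int e^{-iy\cdot\xi}\gamma\Big(\frac{y-x}\sigma\Big)w(y)\,dy .
\]
By Plancherel's theorem,
\begin{equation}\label{eq:Planch}
 \int|w_\gamma(x,\xi)|^2d\xi=\sigma^{-d}\int\Big|\gamma\Big(\frac{y-x}\sigma\Big)\Big|^2|w(y)|^2dy .
\end{equation}
Fix a scalar function $g$ of this kind with $\|g\|=1$. For $w=w(t)$ and a bounded function $a(t,x,\xi)$, write
\[
 m=|w_g|^2,\qquad\jb a_t=\iint a\,m\,dx\,d\xi .
\]

We measure the radial position and velocity relative to $\ell$ by
\[
 q=\frac{|x|-\ell}\delta,\qquad\zeta=\frac{2\hat x\cdot\xi-\dot\ell}{\dot\delta}.
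\]
Let $F$ be smooth, with $F=0$ on $(-\infty,1]$, $F=1$ on $[2,\infty)$ and $0\le F'\le2$. Define
\[
 \aout=\min\big(F(q),F(\zeta)\big),\qquad\ain=\big(F(q)-F(\zeta)\big)_+ .
\]
These functions are nonnegative and locally Lipschitz, and their sum is $F(q)$. By \eqref{eq:Planch},
\begin{equation}\label{eq:J}
 \jb\aout_t+\jb\ain_t=\int J_t|w(t)|^2dy,\qquad\one_{|y|\ge\ell+3\delta}\le J_t(y)\le\one_{|y|\ge\ell+\delta/2},
\end{equation}
where $J_t$ is a mollification of $F(q)$ at scale $\sigma$.

\begin{proposition}\label{prop:mono}
Let $w\in C([0,\infty);L^2)$ solve $i\partial_tw=(-\Delta+V_L)w+f$, with $f\in L^\infty_tL^2_x$. Then for $a=\aout$, for $a=-\ain$, and for all $0<t_1<t_2$,
\[
 \jb a_{t_2}-\jb a_{t_1}\ge-\int_{t_1}^{t_2}\Big(\frac{C\eta^2}t\|w\|^2_{\ge\ell+\delta/2}+2\|w\|_{\ge\ell+\delta/2}\|f\|_{\ge\ell+\delta/2}\Big)dt .
\]
The constant $C$ is independent of $R$, $T$, $\Lambda$ and $n$.
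\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:WO} (assuming Proposition~\ref{prop:mono})]
Take $n=0$, $R=R_*$, $\Lambda=8$, and
\[
 w=U(t,0)f_1+\Uext(t,0)f_2,\qquad f=V_SU(t,0)f_1+(\Vext-V_L)\Uext(t,0)f_2 .
\]
For large $t$, on $|x|\ge\delta/2$ we have $\Vext=V_L$ and $V_S=O(t^{-\nu})$. Let $\mathcal Q(t)$ be the bounded self-adjoint operator on $L^2\oplus L^2$ with quadratic form $(f_1,f_2)\mapsto\jb a_t$. By Proposition~\ref{prop:mono}, there is a scalar function $e\in L^1(1,\infty)$ such that $\mathcal Q(t)+\int_1^te$ is increasing. It is also bounded, so $\mathcal Q(t)$ converges strongly.

Subtract the operators for the two choices of $a$, and take the off-diagonal entries. By \eqref{eq:J}, the Deift--Simon limits (cf.\ \cite{DS})
\begin{equation}\label{eq:DS}
 \slim_{t\to\infty}U(0,t)J_t\Uext(t,0),\qquad\slim_{t\to\infty}\Uext(0,t)J_tU(t,0)
\end{equation}
exist. Now $(\ell+3\delta)/t\to24/\sqrt T$, and $T$ is arbitrary. So the first limit and \eqref{eq:minvel} show that $U(0,t)\Uext(t,0)f_2$ is Cauchy. By Lemma~\ref{lem:ext}, $\Omega$ exists.

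By the same lemma, $u$ is weakly bound exactly when $\Uext(0,t)u(t)\to0$ weakly. In that case we pair a weak limit with a strong one, as in \cite[Section 4]{SSW}. The second limit in \eqref{eq:DS} gives
\[
 \langle u(t),J_tu(t)\rangle=\langle\Uext(0,t)u(t),\,\Uext(0,t)J_tu(t)\rangle\longrightarrow0,
\]
and \eqref{eq:zerovel} follows. Conversely, \eqref{eq:zerovel} and \eqref{eq:minvel} imply $\langle u(t),\Uext(t,0)f_2\rangle\to0$ for every $f_2$.
\end{proof}

\subsection{The transport equation}

Let $D=\partial_t+2\xi\cdot\nabla_x-\nabla V_L\cdot\nabla_\xi$ be the derivative along the classical flow. Let $\rho_x(y)=V_L(y)-V_L(x)-\nabla V_L(x)\cdot(y-x)$.

\begin{lemma}\label{lem:transport}
Let $w$ be as in Proposition~\ref{prop:mono}, and put
\[
 P=\im(w_{\nabla g}\overline{w_g}),\qquad Q=\re(w_{yg}\overline{w_g}),\qquad E=2\im\big((\rho_xw+f)_g\,\overline{w_g}\big).
\]
Then
\begin{equation}\label{eq:transport}
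 Dm=\nabla_x\cdot\Big(\frac2\sigma P+\dot\sigma Q\Big)+\frac{\dot\sigma}{\sigma^2}\nabla_\xi\cdot P+E .
\end{equation}
\end{lemma}

\begin{proof}
The function $w_g$ is smooth in $(x,\xi)$ and locally Lipschitz in $t$. For a compactly supported function $H(Y,Z)$, set
\[
 [H]=(2\pi)^{-d}\iint e^{-i(y-z)\cdot\xi}H(y-x,z-x)\,w(y)\overline{w(z)}\,dy\,dz .
\]
Then $\nabla_x[H]=-[(\nabla_Y+\nabla_Z)H]$ and $\nabla_\xi[H]=-i[(Y-Z)H]$. For $H=\sigma^{-d}g(Y/\sigma)g(Z/\sigma)$ we have
\[
 [H]=m,\qquad[(\nabla_Y-\nabla_Z)H]=2iP/\sigma,\qquad[(Y+Z)H]=2\sigma Q .
\]
There are three contributions to $\partial_tm$. After an integration by parts, the Laplacian contributes
\[
 i\big[(\nabla_Y+\nabla_Z)\cdot(-2i\xi+\nabla_Y-\nabla_Z)H\big]=-2\xi\cdot\nabla_xm+\frac2\sigma\nabla_x\cdot P .
\]
Next, the identity
\[
 \partial_tH=-\frac{\dot\sigma}{2\sigma}\Big((\nabla_Y+\nabla_Z)\cdot\big((Y+Z)H\big)+(Y-Z)\cdot(\nabla_Y-\nabla_Z)H\Big)
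\]
gives $[\partial_tH]=\dot\sigma\nabla_x\cdot Q+\dot\sigma\sigma^{-2}\nabla_\xi\cdot P$. Finally,
\[
 V_L(y)-V_L(z)=\nabla V_L(x)\cdot(Y-Z)+\rho_x(y)-\rho_x(z),
\]
so the potential and the source together contribute $\nabla V_L\cdot\nabla_\xi m+E$.
\end{proof}

\subsection{Completing the argument}

\begin{proof}[Proof of Proposition~\ref{prop:mono}]
Let $\xi_\perp=\xi-(\hat x\cdot\xi)\hat x$. We compute
\[
 Dq=\frac{\dot\delta}\delta(\zeta-q),\qquad\dot\delta\,D\zeta=\frac{4|\xi_\perp|^2}{|x|}-2\hat x\cdot\nabla V_L-\ddot\ell-\zeta\ddot\delta .
\]
Where $q\ge1$ and $\zeta\ge0$, it follows from \eqref{eq:barrier} that
\[
 D\zeta\ge\frac{4|\xi_\perp|^2}{|x|\dot\delta}=|x|\dot\delta\,|\nabla_x\zeta|^2\ge\delta\dot\delta\,|\nabla_x\zeta|^2 .
\]
The set $\{q=\zeta\}$ has measure zero. On $\{q<\zeta\}$ we have $\aout=F(q)$, $\ain=0$ and $Dq>0$. On $\{q>\zeta\}$ we have $\aout=F(\zeta)$, $-\ain=F(\zeta)-F(q)$ and $Dq<0$; there $F'(\zeta)\ne0$ forces $q>\zeta>1$. Thus for both choices of $a$, almost everywhere,
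\begin{equation}\label{eq:symbol}
 Da\ge0,\qquad|\nabla_xa|\le\frac2\delta+\Big(\frac{2Da}{\delta\dot\delta}\Big)^{1/2},\qquad|\nabla_\xi a|\le\frac4{\dot\delta}.
\end{equation}
Although $\nabla_xa$ is unbounded in $\xi$, it is controlled by the favorable term $Da$.

Put $m'=|w_{\nabla g}|^2+|w_{yg}|^2$, so that $|P|,|Q|\le\sqrt{mm'}$. By \eqref{eq:symbol}, \eqref{eq:scales} and Cauchy's inequality,
\begin{align*}
 &(Da)m-\nabla_xa\cdot\Big(\frac2\sigma P+\dot\sigma Q\Big)-\frac{\dot\sigma}{\sigma^2}\nabla_\xi a\cdot P\\
 &\qquad\ge-C\Big(\frac1{\sigma\delta}+\frac1{\sigma^2\delta\dot\delta}+\frac1{t\sigma\dot\delta}\Big)(m+m')\one_{q\ge1}
 \ge-\frac{C\eta^2}t(m+m')\one_{q\ge1}.
\end{align*}
If $q\ge1$, the ball $|y-x|\le\sigma$ lies in $|y|\ge\ell+\delta/2$. On this ball $|\rho_x(y)|\lesssim\sigma^2/t^2=\eta^2/t$, by \eqref{eq:barrier}. Hence \eqref{eq:Planch} gives
\[
 \iint_{q\ge1}(m+m')\lesssim\|w\|^2_{\ge\ell+\delta/2},\qquad
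 \iint_{q\ge1}|E|\le\frac{C\eta^2}t\|w\|^2_{\ge\ell+\delta/2}+2\|w\|_{\ge\ell+\delta/2}\|f\|_{\ge\ell+\delta/2}.
\]
Now let $\varphi\in C_c^\infty$, with $0\le\varphi\le1$ and $\varphi(0)=1$, and set $\varphi_L=\varphi(x/L^2)\varphi(\xi/L)$. Multiply \eqref{eq:transport} by $\varphi_La$ and integrate by parts over $[t_1,t_2]\times\R^{2d}$. Since $|D\varphi_L|+|\nabla\varphi_L|\lesssim1/L$, the terms containing a derivative of $\varphi_L$ vanish as $L\to\infty$. The remaining terms have just been estimated.
\end{proof}

\subsection{Reduction to weakly bound solutions}\label{sec:reduce}

The operator $\Omega$ is an isometry, and $e^{iS(t,p)}U(t,0)\to\Omega^*$ weakly. Given $u_0$, let $u_+=\Omega^*u_0$ and $\uwl(t)=U(t,0)(u_0-\Omega u_+)$. Then $\uwl$ is a weakly bound solution, and
\[
 \|\urem(t)-\uwl(t)\|=\|\Omega u_+-U(0,t)e^{-iS(t,p)}u_+\|\longrightarrow0 .
\]
It therefore remains to prove the spatial bounds in Theorem~\ref{thm:main} for weakly bound solutions.

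\section{Slow spreading for weakly bound states}\label{sec:cone}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
The conditions \eqref{eq:V}, \eqref{eq:A} and \eqref{eq:zerovel} are preserved by translation in time, so we may take $s=0$. Fix $T>0$ and let
\[
 M_n=\sup_{t>0}\|u(t)\|^2_{\ge r_R(t)+n\delta(t)} .
\]
For $0<t_1<t<t_2$, apply Proposition~\ref{prop:mono} with $f=V_Su$, to $\aout$ on $[t,t_2]$ and to $-\ain$ on $[t_1,t]$. Since $\int_0^\infty r_R^{-\nu}dt=CR^{1+\mu/2-\nu}$, we get from \eqref{eq:J} and \eqref{eq:scales} that
\[
 \|u(t)\|^2_{\ge\ell+3\delta}\le\jb\aout_{t_2}+\jb\ain_{t_1}+C\big(\Lambda^{-2/3}+R^{1+\mu/2-\nu}\big)M_n .
\]
Choose $\Lambda$ and $R_0$ so that the coefficient of $M_n$ is at most $1/2$ for $R\ge R_0$.

As $t_2\to\infty$, we have $\jb\aout_{t_2}\le\|u(t_2)\|^2_{\ge\delta(t_2)/2}\to0$ by \eqref{eq:zerovel}. As $t_1\to0$, we have $\jb\ain_{t_1}\le\|u(t_1)\|^2_{\ge R}\to\|u_0\|^2_{\ge R}$. Therefore $M_{n+3}\le\|u_0\|^2_{\ge R}+\frac12M_n$, and so
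\[
 M_{3j}\le2\|u_0\|_{\ge R}^2+2^{-j}\|u_0\|^2 .
\]
At time $T$ we have $\delta=2\Lambda\sqrt T$. Taking $j=\lfloor L/(6\Lambda\sqrt T)\rfloor$ proves \eqref{eq:cone} at $t=T$, with $c=(\log2)/(6\Lambda)$.

Since $r_R(t)\le R+Kt^\alpha$, the choice $R=L$ gives
\begin{equation}\label{eq:tail}
 \|u(t)\|^2_{\ge Kt^\alpha+2L}\le2\|u_0\|^2_{\ge L}+2e^{-cL/\sqrt t}\|u_0\|^2,\qquad L\ge R_0 .
\end{equation}
For $L<R_0$ we bound the left side by $\|u_0\|^2$. Integration against $2^kkL^{k-1}dL$ then yields \eqref{eq:moments}.
\end{proof}

\section{Vanishing of the mass near the front}\label{sec:front}

In this section $u$ is a weakly bound solution of norm one. We first obtain the required bound on average in time.

\begin{proposition}\label{prop:avg}
Let $\Gamma,\epsilon>0$. Put $\varrho=Kt^\alpha-\Gamma\sqrt T$ if $\mu<2$, and $\varrho=13\epsilon\sqrt T$ if $\mu\ge2$. Then
\[
 \lim_{T\to\infty}\frac1T\int_T^{3T}\|u(t)\|^2_{\ge\varrho}\,dt=0 .
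\]
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:main}}

We assume Proposition~\ref{prop:avg} and use the reduction in Section~\ref{sec:reduce}. Let $t=3T\to\infty$.

Suppose that $\mu<2$. We can choose $s=s(T)\in[T,2T]$ so that $\|u(s)\|_{\ge R}\to0$, where $R=Ks^\alpha-\Gamma\sqrt T$. We have $r_{Ks^\alpha}(t-s)=Kt^\alpha$. For large $T$ and $R\le R'\le Ks^\alpha$,
\[
 \partial_{R'}r_{R'}(t-s)=\big(R'/r_{R'}(t-s)\big)^{\mu/2}\ge(R/Kt^\alpha)^{\mu/2}\ge\tfrac12,
\]
because $\alpha\mu/2<1/2$. Hence $r_R(t-s)\le Kt^\alpha-\Gamma\sqrt T/2$. By \eqref{eq:cone} with $L=\Gamma\sqrt T/4$,
\[
 \limsup_{T\to\infty}\|u(t)\|^2_{\ge Kt^\alpha-\Gamma\sqrt T/4}\le2e^{-c\Gamma/6}.
\]
The left side is nondecreasing in $\Gamma$, while the right side tends to zero. So the left side vanishes for all $\Gamma$, which is \eqref{eq:confine}.

Suppose that $\mu\ge2$, and let $R=L=13\epsilon\sqrt T$. For small $\epsilon'>0$, choose $s\in[t-\epsilon'T,t)$ so that $\|u(s)\|_{\ge R}\to0$. For large $T$ we have $r_R(t-s)\le R+K\sqrt{\epsilon'T}\le2R$. Then \eqref{eq:cone} gives $\limsup\|u(t)\|^2_{\ge3R}\le2e^{-13c\epsilon/\sqrt{\epsilon'}}$, and we let $\epsilon'\to0$. \qed

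\subsection{A commutator estimate on the half-line}

Here $z$ is a real variable and $p=-i\partial_z$. Given a bounded smooth function $\chi$ which vanishes for $z\le0$, let
\[
 B_N=\chi\,\psi_N(p)\,\chi,\qquad\psi_N(p)=N\arctan(p/N).
\]
This operator is bounded on $L^2(0,\infty)$, with norm $O(N)$. Commutators are understood as forms on functions $v\in H^2(0,\infty)$ with $z^2v\in L^2$. No boundary condition is needed, since $\chi$ vanishes to infinite order at $0$.

\begin{lemma}\label{lem:comm}
Let $c_0,C_0>0$. There is $C_1$ such that for every $M>0$ one can find $\chi$, $N_0$ and $C_M$ with the following property. Suppose that $N\ge N_0$, $z_0\ge1$, $\kappa\ge0$, and that $\cV\in C^2[0,\infty)$ satisfies $\cV''\in L^\infty$ and $-\cV'(z)\ge c_0z-C_0$. Then
\[
 i\Big[p^2+\frac\kappa{(z+z_0)^2}+\cV,\,B_N\Big]\ge\frac M{1+z}\one_{z\ge2}-C_1-\frac{C_M}N\|\cV''\|_\infty .
\]
\end{lemma}

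The essential point is that $C_1$ does not depend on $M$.

\begin{proof}
\emph{The weight.} Let $f_0(z)=\min(c_0z-C_0,(1+z)^{-1})$ for $z\ge0$. Fix $Z\ge2$ such that $f_0=(1+z)^{-1}$ on $[Z,\infty)$. We specify $\chi$ through a function $h$ on $(0,\infty)$, by
\[
 \chi(z)^2=2\int_0^ze^h,\qquad\theta^2=\chi\chi'=e^h .
\]
Fix a smooth increasing $h_0$ which equals $-2/z-2\log z$ for $z\le1/2$ and satisfies $h_0''\ge2Z(C_0+1)$ for $z\ge1$. Fix also a smooth convex $h_1$ which is zero for $z\le1$ and positive for $z>1$. On $(0,Z]$ let $h=h_0+M'h_1$, with $M'>0$ so large that $\chi(2)^2\ge2M$. Since $\theta$ increases there, $\chi^2\le2Z\theta^2$. Hence $\theta^2h''+f_0\chi^2\ge\chi^2$ on $[1,Z]$. On $(0,1]$ the same expression is bounded independently of $M$.

Choose a number $\gamma$ larger than $h'(Z)$ and $\theta(Z)^2/\chi(Z)^2$. As $\int^\infty dz/(1+z)=\infty$, we can continue $h$ smoothly to $[Z,\infty)$ in such a way that
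\[
 h'\le\gamma,\qquad h''\ge-\frac1{2\gamma(1+z)},\qquad h'=-1\text{ for large }z .
\]
There $(\gamma\chi^2-\theta^2)'=(2\gamma-h')\theta^2\ge0$, so $\theta^2\le\gamma\chi^2$. It follows that $\theta^2h''+f_0\chi^2\ge\chi^2/(2+2z)$ on $[Z,\infty)$. Altogether, with $C_1$ independent of $M$,
\begin{equation}\label{eq:weight}
 \theta^2h''+f_0\chi^2\ge\frac M{1+z}\one_{z\ge2}-C_1+1 .
\end{equation}
Near $0$ we have $\chi=e^{-1/z}$. The functions $\sqrt\chi$ and $\sqrt{\chi'}$, extended by zero, are smooth and bounded with all their derivatives. Also $\sqrt{\chi'}$ and its derivatives tend to zero at infinity. In the rest of the proof, constants may depend on $\chi$, and functions on the half-line are extended by zero unless stated otherwise.

\emph{The kinetic term.} Let $G=\psi_N'(p)=(1+p^2/N^2)^{-1}$, whose kernel is $\frac N2e^{-N|z-z'|}$. Let $\Psi(p)=p\psi_N(p)\ge0$, and note that $\Psi''(p)=2G^2$. We have
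\[
 i[p^2,B_N]=2(\chi'\Psi\chi+\chi\Psi\chi')-i(\chi''\psi_N\chi-\chi\psi_N\chi'').
\]
Moreover $\chi'(z)\chi(z')+\chi(z)\chi'(z')=2\theta(z)\theta(z')+\Theta^2$, where
\[
 \Theta=\sqrt{\chi'(z)\chi(z')}-\sqrt{\chi(z)\chi'(z')} .
\]
Multiplying the kernel of a multiplier $\varphi(p)$ by $z-z'$ gives the kernel of $i\varphi'(p)$. So the kernel of $i[p^2,B_N]-4\theta\Psi\theta$ is
\[
 -\frac{4\Theta^2}{(z-z')^2}\,(G^2)(z,z')+\frac{\chi''(z)\chi(z')-\chi(z)\chi''(z')}{z-z'}\,G(z,z').
\]
Both quotients are Lipschitz. By Schur's test, replacing them by their values at $z'=z$ costs $O(1/N)$ in norm. Thus
\begin{equation}\label{eq:kin}
 i[p^2,B_N]=4\theta\Psi\theta+k_1G+k_2G^2+O(1/N),
\end{equation}
where
\[
 k_1=\chi\chi'''-\chi'\chi'',\qquad k_2=-\frac{(\chi\chi''-\chi'^2)^2}{\chi\chi'},\qquad k_1+k_2=\theta^2h'' .
\]

\emph{The potential.} Let $f=-\cV'$, and extend $f$ and $f_0$ to $z<0$ by their values at $0$. The kernel of $i[\cV,B_N]$ is
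\begin{equation}\label{eq:kernel}
 \chi(z)\chi(z')\,\frac{\cV(z')-\cV(z)}{z-z'}\,G(z,z').
\end{equation}
Write $G=\mathcal G^*\mathcal G$, where $\mathcal G=(1+ip/N)^{-1}$ is convolution with $Ne^{-Nz}\one_{z>0}$. By Schur's test, \eqref{eq:kernel} defines the operator $\chi\mathcal G^*f\mathcal G\chi+O(\|\cV''\|_\infty/N)$. Since $f\ge f_0$,
\begin{equation}\label{eq:pot}
 i[\cV,B_N]\ge\chi\mathcal G^*f_0\mathcal G\chi-\frac{C_M}N\|\cV''\|_\infty,\qquad\chi\mathcal G^*f_0\mathcal G\chi=f_0\chi^2G+O(1/N).
\end{equation}

\emph{The centrifugal term.} By \eqref{eq:kernel}, the kernel of $i[(z+z_0)^{-2},B_N]$ is
\[
 \frac N2\,\frac{\chi(z)\chi(z')}{(z+z_0)^2(z'+z_0)^2}\Big(2\min(z,z')+\big(2z_0-\tfrac1N\big)+\big(\tfrac1N+|z-z'|\big)\Big)e^{-N|z-z'|}.
\]
The kernel $\min(z,z')$ is positive semidefinite on the half-line. So are $e^{-N|z-z'|}$ and $(\frac1N+|z-z'|)e^{-N|z-z'|}$, which are positive multiples of the kernels of $G$ and $G^2$. Pointwise products of such kernels are positive semidefinite. Hence this commutator is nonnegative for $N\ge1$.

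\emph{Removing $G$.} Let $k$ be any of $k_1$, $k_2$, $f_0\chi^2$. It is continuous, vanishes for $z\le0$, and tends to zero at infinity. We claim that for $j=1,2$, uniformly in $v$,
\begin{equation}\label{eq:absorb}
 |\langle kv,(1-G^j)v\rangle|\le\|\Psi^{1/2}\theta v\|^2+o(1)\|v\|^2\qquad(N\to\infty).
\end{equation}
By uniform approximation we may assume that $k=\tilde k\theta$ with $\tilde k\in C_c^\infty(0,\infty)$. As $\|[G^j,\tilde k]\|=O(1/N)$, the left side is then at most $C\|(1-G^j)\theta v\|\|v\|+CN^{-1}\|v\|^2$. Since $(1-G^j)^2\lesssim\min(1,p^2/N^2)\lesssim\Psi/N^2$, the claim follows.

By \eqref{eq:absorb}, the term $4\theta\Psi\theta$ allows us to replace $G$ by $1$ in \eqref{eq:kin} and \eqref{eq:pot}, up to $o(1)$. The lemma now follows from \eqref{eq:weight}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:avg}}

Constants may now depend on $\Gamma$ and $\epsilon$. If $\mu<2$, we take $\epsilon=1$. Let $\tau=t/T$, and redefine $\delta$ and $\ell$ by
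\[
 \delta=\epsilon\sqrt T\lambda(\tau),\qquad
 \ell=\begin{cases}\delta+Kt^\alpha-\sqrt T\,b(\tau),&\mu<2,\\ \delta,&\mu\ge2.\end{cases}
\]
Here $0\le b\in C_c^\infty(1/2,4)$, and $b\ge\Gamma+3\lambda$ on $[1,3]$. In both cases $\ell+2\delta\le\varrho$ for $1\le\tau\le3$.

We work on the interval $N^{-1/4}\le\tau\le N^{1/4}$, with $N$ large and $T$ large depending on $N$. Then $z_0:=\ell/\delta\ge1$ and $\ell\ge R_*$. If $\mu<2$, we also have $\ell\ge Kt^\alpha/2$, because $\alpha>1/2$.

For $z\ge0$ and $\omega\in S^{d-1}$, put $r=\ell+\delta z$ and
\[
 v(\tau,z,\omega)=\delta^{1/2}r^{(d-1)/2}\exp\Big(-\frac i2\delta\dot\ell z-\frac i4\delta\dot\delta z^2\Big)u(r\omega,t).
\]
The map $u\mapsto v$ is unitary from $L^2(|x|\ge\ell)$ to $L^2(dz\,d\omega)$. Apart from the source term coming from $V_Su$, the equation becomes
\begin{equation}\label{eq:lens}
 i\epsilon^2\lambda^2\partial_\tau v=\Big(-\partial_z^2-\frac{\Delta_\omega}{(z+z_0)^2}+\cV\Big)v,
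\end{equation}
where
\[
 \cV=\delta^2V_L(r\omega,t)+\frac12\delta^3\ddot\ell z+\frac14\delta^3\ddot\delta z^2-\frac14\delta^2\dot\ell^2+\frac{(d-1)(d-3)}{4(z+z_0)^2}.
\]
For $d=1$ we read $\Delta_\omega=0$. We claim that, with constants independent of $N$ and $T$,
\begin{equation}\label{eq:force}
 -\partial_z\cV\ge c_0z-C_0,\qquad|\partial_z^2\cV|\lesssim\lambda^4\tau^{-2}.
\end{equation}
First, $-\delta^3\ddot\delta=\frac3{16}\epsilon^4\lambda^3\tau^{-7/4}$ lies between $\frac3{16}\epsilon^4$ and $\epsilon^4\lambda^4\tau^{-2}$, and $\lambda^4\tau^{-2}\ge1$. If $\mu\ge2$, then $r\ge\delta$ gives $\delta^3|\nabla V_L|+\delta^4|\nabla^2V_L|\lesssim1$, and \eqref{eq:force} follows. If $\mu<2$, then $\delta^4|\nabla^2V_L|\lesssim\delta^4t^{-2}=\lambda^4\tau^{-2}$. Moreover, by \eqref{eq:A},
\[
 \delta^3\big(\omega\cdot\nabla V_L+\tfrac12\ddot r_0\big)\le\mu A\delta^3\big(r^{-1-\mu}-r_0^{-1-\mu}\big)\lesssim\delta^3t^{-2}\sqrt T\,b(\tau)\lesssim1 .
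\]
Since $\delta^3(\ddot\ell-\ddot r_0)=\delta^3\ddot\delta-\lambda^3b''\le C$, we again obtain \eqref{eq:force}.

We now differentiate $\langle v,B_Nv\rangle$ using \eqref{eq:lens}. The commutator with $-\Delta_\omega/(z+z_0)^2$ is nonnegative on each spherical harmonic, as shown in the proof of Lemma~\ref{lem:comm}. To the other terms we apply that lemma with $\kappa=0$, for each $\omega$. Note that $\int_0^\infty\lambda^{-2}d\tau<\infty$, and that the integral of $\lambda^2\tau^{-2}$ over our interval is $O(N^{1/4})$. Integration in $\tau$ therefore gives
\begin{equation}\label{eq:final}
\begin{split}
 M\int_1^3\!\!\int_2^\infty\!\!\int_{S^{d-1}}\frac{|v|^2}{1+z}\,d\omega\,dz\,d\tau
 \le C+C_MN^{-3/4}&+C_MN\sum_\pm\|v(N^{\pm1/4})\|^2\\
 &+C_MN\int_{TN^{-1/4}}^{TN^{1/4}}\|V_Su\|_{\ge\ell}\,dt,
\end{split}
\end{equation}
where $C$ is independent of $M$, $N$ and $T$.

To justify this computation, consider first $i\partial_tu=(-\Delta+V_L)u+f$ with Schwartz data and $f\in C_c^\infty$. Since $V_L$ has two bounded derivatives, the solution stays in $H^2\cap\jb x^{-2}L^2$, where all the forms are defined. The integrated inequality involves only bounded operators. It thus extends by density to $L^2$ data and $f\in L^1_tL^2_x$ on our interval, and we take $f=V_Su$.

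Let $T\to\infty$ in \eqref{eq:final}. The last integral is $O_N(T^{1-\nu\alpha})$ and tends to zero. At $\tau=N^{\pm1/4}$ we have $\delta/\sqrt t\ge\epsilon N^{1/16}$, and $\ell\ge Kt^\alpha+2\delta/3$ if $N$ is large. So \eqref{eq:tail} gives
\[
 \limsup_{T\to\infty}\|v(N^{\pm1/4})\|^2\le2\exp(-c\epsilon N^{1/16}/3).
\]
Next let $N\to\infty$, and then $M\to\infty$. As $v$ depends on neither $M$ nor $N$, the triple integral in \eqref{eq:final} tends to zero as $T\to\infty$.

Hence, for every $Z'$, the mass of $v$ in $2\le z\le Z'$ tends to zero on average over $1\le\tau\le3$. For these $\tau$, the region $z\ge Z'$ lies in $|x|\ge Kt^\alpha+(\epsilon Z'-C)\sqrt T$. By \eqref{eq:tail}, the upper limit of the mass there is uniformly small when $Z'$ is large. Since $\ell+2\delta\le\varrho$, the proposition follows. \qed

\section{Optimality of the spreading rate}\label{sec:sharp}

We prove Theorem~\ref{thm:sharp} by carrying a Gaussian in a moving harmonic well. Such wave packets are classical; see \cite{Ha}. Slowly spreading states held by long-range forces also underlie Yafaev's three-body examples \cite{Ya}.

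Let $w$ be a smooth positive concave function on $[1,\infty)$ such that
\begin{equation}\label{eq:w}
 \sup\frac w{r_0}<1,\qquad|\ddot w|\lesssim\frac w{t^2},\qquad\int_1^\infty\frac{dt}{\sqrt t\,w}<\infty .
\end{equation}
Put $X=r_0-w$ and $y=x-Xe_1$. We will construct a weakly bound solution that concentrates in $|y|\lesssim\sqrt t$. Constants in this section may depend on $w$.

\subsection{The potential}

Let $V_0$ be smooth, with $V_0=-|x|^{-\mu}$ for $|x|\ge1$. Define
\[
 A_1(t)=-\frac{\ddot XX^{1+\mu}}{2\mu},\qquad V_1(x,t)=A_1(t)V_0(x).
\]
For large $t$ we then have $\ddot Xe_1=-2\nabla V_1(Xe_1,t)$. The function $A_1$ is bounded. Since $\ddot w\le0$,
\[
 A_1\le A(X/r_0)^{1+\mu}\le A(1-w/r_0).
\]
So $V_1$ satisfies \eqref{eq:A} with $R_*=1$. On $|y|\le X/2$ it does so with a margin of at least $c_1w/t^2$, for some $c_1>0$, because $r_0^{2+\mu}\sim t^2$.

Let $\varphi\in C_c^\infty(|y|<2)$ equal $1$ on the unit ball. For small $\kappa>0$ and large $t$, set
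\[
 V_2=V_1(Xe_1,t)+\nabla V_1(Xe_1,t)\cdot y+\frac{|y|^2}{8t^2},\qquad V=V_1+\varphi\Big(\frac y{\kappa w}\Big)(V_2-V_1).
\]
By Taylor's formula, $|\partial_x^k(V-V_1)|\le Ct^{-2}(\kappa w)^{2-|k|}$ for $|k|\le2$, with $C$ independent of $\kappa$. Thus $V$ satisfies \eqref{eq:V}, and it satisfies \eqref{eq:A} once $C\kappa\le c_1$. To define $V$ for all $t\ge0$, we multiply it by a smooth cutoff to large times with values in $[0,1]$. This preserves both conditions.

\subsection{The solution}

The function
\[
 \psi(y,t)=(4\pi)^{-d/4}t^{-d(1+i)/4}e^{(i-1)|y|^2/(8t)}
\]
has norm one and solves $i\partial_t\psi=(-\Delta+|y|^2/(8t^2))\psi$. Let $\Phi=e^{i\dot Xy_1/2+i\vartheta(t)}\psi(y,t)$, where $\dot\vartheta=\dot X^2/4-V_1(Xe_1,t)$. Then $i\partial_t\Phi=(-\Delta+V_2)\Phi$ for large $t$.

The difference $V-V_2$ vanishes for $|y|\le\kappa w$. It is $O(|y|^2/t^2)$ for $|y|\le X/2$, and $O(\jb y^2)$ everywhere. Since $X\sim t^\alpha$ with $\alpha>1/2$,
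\[
 \|(V-V_2)\Phi(t)\|\lesssim\frac{\||y|^3\psi\|}{t^2w}+t^{-2}\lesssim\frac1{\sqrt t\,w}+t^{-2}.
\]
By \eqref{eq:w} and Cook's method, $u_0=\lim_{t\to\infty}U(0,t)\Phi(t)$ exists. The corresponding solution has norm one, and $\|u(t)-\Phi(t)\|\to0$. It satisfies \eqref{eq:zerovel}, so it is weakly bound.

\subsection{Proof of Theorem~\ref{thm:sharp}}

For (1), take $w=(K-K')t^\alpha$. The cutoff is then at the scale of $|x|$, so \eqref{eq:V} holds for derivatives of all orders. Every Schwartz seminorm of $(V-V_2)\Phi(t)$ decays faster than any power of $t$.

The commutator of $-\Delta+V$ with $x^jp^k$ is a combination, with bounded coefficients, of monomials $x^{j'}p^{k'}$ with $2|j'|+|k'|<2|j|+|k|$. By induction, the bounds for $U(0,t)$ on Schwartz space grow at most polynomially in $t$. So the Cook integral converges in Schwartz space, and $u_0$ is a Schwartz function.

For (2), choose $t_n\to\infty$ with $\Gamma(t_n)\ge2^{n+2}$, and define $w$ by
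\[
 \frac1{w(t)}=\frac2{r_0(t)}+\sum_{n\ge1}2^{-n}\frac{\sqrt{t_n}}{t+t_n}.
\]
A harmonic sum of positive concave functions is concave, so $w$ is concave. Clearly $w\le r_0/2$. Differentiating term by term gives $|t^j\partial_t^j(1/w)|\lesssim1/w$ for $j=1,2$, and hence $|\ddot w|\lesssim w/t^2$. The last condition in \eqref{eq:w} follows from $\alpha>1/2$ and
\[
 \int_0^\infty\frac{\sqrt{t_n}}{\sqrt t\,(t+t_n)}\,dt=\pi .
\]
Finally, $w(t_n)\le2^{n+1}\sqrt{t_n}$. At time $t_n$ the center of $\Phi$ therefore lies at least $2^{n+1}\sqrt{t_n}$ outside the sphere of radius $Kt_n^\alpha-\Gamma(t_n)\sqrt{t_n}$. Since $\Phi(t_n)$ has width $\sqrt{t_n}$, the mass of $u(t_n)$ outside this sphere tends to one. \qed

\begin{thebibliography}{99}

\bibitem{CF} A. C\'ordoba and C. Fefferman, \emph{Wave packets and Fourier integral operators}, Comm. Partial Differential Equations \textbf{3} (1978), 979--1005.

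\bibitem{DS} P. Deift and B. Simon, \emph{A time-dependent approach to the completeness of multiparticle quantum systems}, Comm. Pure Appl. Math. \textbf{30} (1977), 573--583.

\bibitem{De} J. Derezi\'nski, \emph{Asymptotic completeness of long-range $N$-body quantum systems}, Ann. of Math. \textbf{138} (1993), 427--476.

\bibitem{DG} J. Derezi\'nski and C. G\'erard, \emph{Scattering theory of classical and quantum $N$-particle systems}, Springer, 1997.

\bibitem{Do} J. D. Dollard, \emph{Asymptotic convergence and the Coulomb interaction}, J. Math. Phys. \textbf{5} (1964), 729--738.

\bibitem{En} V. Enss, \emph{Long-range scattering of two- and three-body quantum systems}, Journ\'ees \'Equations aux d\'eriv\'ees partielles (1989), 1--31.

\bibitem{EKPV} L. Escauriaza, C. E. Kenig, G. Ponce and L. Vega, \emph{Hardy's uncertainty principle, convexity and Schr\"odinger evolutions}, J. Eur. Math. Soc. \textbf{10} (2008), 883--907.

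\bibitem{GP} F. Golse and T. Paul, \emph{The Schr\"odinger equation in the mean-field and semiclassical regime}, Arch. Ration. Mech. Anal. \textbf{223} (2017), 57--94.

\bibitem{Ha} G. A. Hagedorn, \emph{Semiclassical quantum mechanics. I}, Comm. Math. Phys. \textbf{71} (1980), 77--93.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, \emph{On unique continuation for nonlinear Schr\"odinger equations}, Comm. Pure Appl. Math. \textbf{56} (2003), 1247--1262.

\bibitem{KY} H. Kitada and K. Yajima, \emph{A scattering theory for time-dependent long-range potentials}, Duke Math. J. \textbf{49} (1982), 341--376.

\bibitem{LS} B. Liu and A. Soffer, \emph{The large time asymptotics of nonlinear multichannel Schr\"odinger equations}, arXiv:2501.07732.

\bibitem{Sk} E. Skibsted, \emph{Finite energy subspace for time-periodic Schr\"odinger operators}, arXiv:2602.05719.

\bibitem{SSW} A. Soffer, G. Stewart and X. Wu, \emph{Long-range scattering}, arXiv preprint, June 2026.

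\bibitem{SW} A. Soffer and X. Wu, \emph{On the large time asymptotics of Schr\"odinger type equations with general data}, arXiv:2203.00724.

\bibitem{Ta} T. Tao, \emph{On the asymptotic behavior of large radial data for a focusing non-linear Schr\"odinger equation}, Dyn. Partial Differ. Equ. \textbf{1} (2004), no.~1.

\bibitem{Ya} D. Yafaev, \emph{New channels of scattering for three-body quantum systems with long-range potentials}, Duke Math. J. \textbf{82} (1996), 553--584.

\bibitem{Yo} T. Yoneyama, \emph{Construction of modified wave operators via wave packet transform}, arXiv:2508.21598.

\bibitem{YK} T. Yoneyama and K. Kato, \emph{Characterization of the ranges of wave operators for Schr\"odinger equations with time-dependent short-range potentials via wave packet transform}, arXiv:1510.03255.

\end{thebibliography}
\end{document}
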